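\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}

\title{On the optimal GMRES convergence factor of ParaDiag\\ for parabolic optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ParaDiag solves tracking-type parabolic control problems in parallel over time by combining \textsc{gmres} with a skew-circulant preconditioner. For self-adjoint, dissipative equations, Bouillon, Samaey, and Meerbergen bounded the convergence factor by $1/2$, with a constant that involves the condition number of an eigenvector matrix. We determine the exact worst case. If the initial guess is the preconditioned right-hand side, $k$ iterations reduce the residual by a factor of at least $T_k(\sqrt2)$, where $T_k$ is the Chebyshev polynomial, whatever the mesh, time horizon, and regularization parameter. This bound is best possible for every $k$, already for the heat equation, so the optimal convergence factor is $\sqrt2-1$. Arbitrary initial guesses give the same factor, with an explicit constant that cannot be made mesh-independent. We also prove mesh-independent convergence for all dissipative non-self-adjoint equations. For sectorial ones the bound is independent of the horizon and the regularization, and its growth with the sector angle has the optimal order.
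\end{abstract}

\section{Introduction}\label{sec:intro}
We study the space-discretized tracking problem
\begin{equation}\label{eq:problem}
\min_{y,u}\ \frac12\int_0^T\norm{y-y_{\mathrm d}}^2\,dt+\frac\gamma2\int_0^T\norm{u}^2\,dt
\quad\text{such that}\quad y'=-Ky+u,\quad y(0)=y_{\mathrm{init}},
\end{equation}
where $K\in\mathbb C^{M\times M}$, $\gamma>0$, and all norms are Euclidean. Its optimality conditions couple the state, which runs forward in time, to an adjoint state, which runs backward. ParaDiag methods collect all time steps of both in one linear system. They solve it iteratively, with a preconditioner that the fast Fourier transform splits into independent spatial problems.

Wu and Zhou \cite{WZ} introduced such a method with a circulant preconditioner. Bouillon, Samaey, and Meerbergen \cite{BSM} proposed a skew-circulant version and computed its preconditioned eigenvalues for self-adjoint positive definite $K$. These lie in a half-disk, from which they deduced a \textsc{gmres} convergence factor of $1/2$. Their bound contains the condition number of the eigenvector matrix, and their evidence for non-self-adjoint $K$ is numerical. Fung and Hon \cite{FH} later proved a singular-value cluster for a family that contains both preconditioners. Parameter-independent \textsc{gmres} rates are known for a different, rotated block-diagonal preconditioner \cite{HFL,FH2}; the authors of \cite{HFL} note that such robustness had not been established for the circulant and skew-circulant ones.

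We show that the worst-case relative residual of the method in \cite{BSM}, after $k$ iterations from a natural initial guess, is exactly
\[
\frac1{T_k(\sqrt2)}=\frac2{(\sqrt2+1)^k+(\sqrt2-1)^k}<2(\sqrt2-1)^k .
\]
The half-disk of \cite{BSM} cannot be made smaller. The improvement comes from the fact that the eigenvalues of any \emph{single} problem lie on one curve inside it. We compare each of these curves with a semicircle by lifting it to a sphere and straightening it there.

The paper proceeds as follows. Section~\ref{sec:sa} treats self-adjoint problems and contains the main result, Theorem~\ref{thm:main}. Section~\ref{sec:nsa} removes self-adjointness, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

Closest to our reduction of the problem is the recent work of Garai \cite{Garai}, who studies the associated stationary iteration for the heat equation in continuous time. He reduces it to a map between endpoint values, shows that this map is nonexpansive and normal, and finds modal convergence factors that tend to $1/\sqrt2$ as $\gamma\to0$ in the skew-circulant case. Lemmas~\ref{lem:red} and~\ref{lem:eig} and the first step of Appendix~\ref{app:nsa} are discrete counterparts of these facts. Krylov acceleration and non-self-adjoint linear problems are not considered there.

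\section{ParaDiag for self-adjoint problems}\label{sec:sa}
We recall the method in Section~\ref{sec:existing}. Sections~\ref{sec:red} and~\ref{sec:eig} reduce its convergence to an approximation problem on a curve. Section~\ref{sec:bound} gives the optimal bound, and Section~\ref{sec:interp} discusses the roles of the preconditioner and the initial guess.

\subsection{Existing method}\label{sec:existing}
As in \cite{BSM}, we use implicit Euler with $L>4$ steps of size $\tau=T/L$. Put
\[
N=L-1\ge4,\qquad \beta=\tau/\sqrt\gamma,\qquad b=N\beta=(T-\tau)/\sqrt\gamma .
\]
Let $B$ be the $N\times N$ matrix with $1$ on the diagonal and $-1$ on the subdiagonal, and let $C(\alpha)=B-\alpha e_1e_N^\top$. After the adjoint state is rescaled, the all-at-once system is $Ax=f$. Here $f$ stacks $y_{\mathrm{init}},0,\dots,0$ and $-\beta y_{\mathrm d}(\tau),\dots,-\beta y_{\mathrm d}(N\tau)$. The matrix $A$ and the preconditioner $P(\alpha)$ both have the form
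\begin{equation}\label{eq:form}
\begin{bmatrix}Z&\beta I\\-\beta I&Z^*\end{bmatrix},
\end{equation}
with $Z=B\otimes I+\tau I\otimes K$ for $A$ and $Z=C(\alpha)\otimes I+\tau I\otimes K$ for $P(\alpha)$. Multiplying \eqref{eq:form} by its adjoint gives $\diag(ZZ^*+\beta^2I,\,Z^*Z+\beta^2I)$, so both are invertible. The parallel inversion of $P(\alpha)$ requires $|\alpha|=1$. We write $P=P(-1)$ for the skew-circulant choice.

Let $\cM$ be $P^{-1}A$ for left preconditioning and $AP^{-1}$ for right preconditioning. The corresponding residuals $r^k$ are $P^{-1}(f-Ax^k)$ and $f-Ax^k$. In both cases \textsc{gmres} \cite{SS} gives
\[
\norm{r^k}=\min_{p\in\PP_k}\norm{p(\cM)r^0},\qquad \PP_k=\{p:\deg p\le k,\ p(0)=1\}.
\]
For self-adjoint positive definite $K$, the result of \cite{BSM} is that every $0<\rho<2$ admits a constant $\kappa_\rho$ with
\begin{equation}\label{eq:old}
\norm{r^k}/\norm{r^0}\le\kappa(V)\,\kappa_\rho\,\rho^{-k},
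\end{equation}
where $\kappa(V)$ is the condition number of an eigenvector matrix $V$ of $\cM=P^{-1}A$.

\subsection{Reduction to the endpoints}\label{sec:red}
The matrices $A$ and $P$ differ only in how they treat the two ends of the time interval:
\[
P=A+UW^*,\qquad U=\diag(e_1\otimes I,\,e_N\otimes I),\qquad W=\diag(e_N\otimes I,\,e_1\otimes I).
\]
Define the $2M\times2M$ matrix
\[
\Theta=I-W^*P^{-1}U .
\]
Let $(Y,Y')=(P^{-1}U,\,W^*)$ for left preconditioning and $(Y,Y')=(U,\,W^*P^{-1})$ for right preconditioning.

\begin{lemma}\label{lem:red}
For any $K$ and any polynomial $p$,
\[
p(\cM)Y=Yp(\Theta)\qquad\text{and}\qquad(I-\cM)p(\cM)=Yp(\Theta)Y'.
\]
The eigenvalues of $\cM$ other than $1$ are eigenvalues of $\Theta$. If $x^0=P^{-1}f$, then $r^0=Yv$ with $v=W^*P^{-1}f$. In particular, $f=Uv'$ gives $v=(I-\Theta)v'$.
\end{lemma}
\begin{proof}
We have $I-\cM=YY'$, $I-\Theta=Y'Y$, and $f-AP^{-1}f=UW^*P^{-1}f$. All claims follow.
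\end{proof}

Every $f=Uv'$ comes from a problem \eqref{eq:problem}, with a target that vanishes at all grid times except $N\tau$. Hence every $v$ occurs when $I-\Theta$ is invertible.

\subsection{Analytic eigenvalue expressions}\label{sec:eig}
Let $K$ be self-adjoint and positive semidefinite. To an eigenvalue $\sigma$ of $K$ we associate $a=1+\tau\sigma\ge1$ and numbers $\mu,m>0$ and $\phi\in(0,\pi/2)$ through
\begin{equation}\label{eq:param}
2a\cosh\mu=1+a^2+\beta^2,\qquad m=N\mu,\qquad
\cos\phi=\frac{a\cosh\mu-1}{a\sinh\mu},\qquad \sin\phi=\frac\beta{a\sinh\mu}.
\end{equation}
The last two equations are compatible because of the first. The next lemma contains the eigenvalue formula of \cite{BSM} in polar form.

\begin{lemma}\label{lem:eig}
In an orthonormal eigenbasis of $K$, the matrix $\Theta$ is block diagonal with blocks
\begin{equation}\label{eq:block}
\frac12I+\frac12\tanh\frac m2\begin{bmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{bmatrix}.
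\end{equation}
It is therefore normal, with eigenvalues $\frac12\bigl(1+\tanh(m/2)\E^{\pm\iu\phi}\bigr)$. In the same basis, $U^*(PP^*)^{-1}U$ and $W^*(P^*P)^{-1}W$ are block diagonal with blocks $\eta I$, where
\[
\eta=\frac{\tanh(m/2)}{2a\sinh\mu}\le\frac N4 .
\]
\end{lemma}
\begin{proof}
It suffices to take $K=\sigma$. Then $Z=aI-\Pi$, where $\Pi=I-C(-1)$ is orthogonal. Thus $P^*P=PP^*=\diag(H,H)$ with $H=a(2\cosh\mu\,I-\Pi-\Pi^\top)$. The vector $u=H^{-1}e_1$ has entries
\[
u_l=\frac{\sinh\bigl(m/2-(l-1)\mu\bigr)}{2a\sinh\mu\,\cosh(m/2)},\qquad l=1,\dots,N,
\]
as substitution shows. In particular $u_1=\eta$ and $au_N=\frac12-a\eta\cosh\mu$. Since $H^{-1}$ is symmetric and skew-circulant, all its diagonal entries equal $\eta$. Using $P^{-1}=\diag(H,H)^{-1}P^*$, $Z^\top e_1=ae_1+e_N$, and $Ze_N=ae_N+e_1$, we get
\[
W^*P^{-1}U=\begin{bmatrix}au_N+\eta&-\beta\eta\\ \beta\eta&au_N+\eta\end{bmatrix},
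\]
which gives \eqref{eq:block}. The bound on $\eta$ follows from $\tanh(m/2)\le m/2$ and $a\sinh\mu\ge\mu$.
\end{proof}

From \eqref{eq:param} we obtain
\begin{equation}\label{eq:curve}
\cot\phi=\frac{a^2+\beta^2-1}{2\beta},\qquad\coth\mu=\cos\phi+\frac{\sin\phi}\beta .
\end{equation}
As $a$ runs through $[1,\infty)$, the angle $\phi$ therefore runs through $(0,\phi_1]$, where $\cot\phi_1=\beta/2$, and $m$ is a function of $\phi$. Extend this function evenly, with $m(0)=\infty$. All eigenvalues of $\Theta$ and $\cM$ then lie on the curve
\[
\Gamma_{N,\beta}=\Bigl\{\tfrac12\bigl(1+\tanh(m(\phi)/2)\,\E^{\iu\phi}\bigr):|\phi|\le\phi_1\Bigr\},
\]
which does not depend on $K$. For fixed $T$, $\gamma$, and $\sigma$, letting $L\to\infty$ gives
\begin{equation}\label{eq:limit}
m\to T\sqrt{\sigma^2+1/\gamma},\qquad\cot\phi\to\sigma\sqrt\gamma .
\end{equation}
So the union of the curves is dense in the half-disk $\{\theta:|\theta-\frac12|\le\frac12,\ \Re\theta\ge\frac12\}$ of \cite{BSM}. Each individual curve, however, admits much smaller polynomials than the half-disk does.

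\begin{theorem}\label{thm:poly}
For all $N\ge4$, $\beta>0$, and $k\ge0$, there is a $p\in\PP_k$ with $|p|\le1/T_k(\sqrt2)$ on $\Gamma_{N,\beta}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

\subsection{The optimal GMRES bound}\label{sec:bound}
\begin{theorem}\label{thm:main}
Let $L>4$, $T,\gamma>0$, and $k\ge1$, and let $K$ be self-adjoint and positive semidefinite. The following hold for \textsc{gmres}, preconditioned by $P(-1)$ on either side.
\begin{enumerate}
\item[(a)] If $x^0=P(-1)^{-1}f$, then
\begin{equation}\label{eq:main}
\norm{r^k}\le\frac{\norm{r^0}}{T_k(\sqrt2)} .
\end{equation}
\item[(b)] For any $x^0$,
\[
\norm{r^k}\le\min\biggl\{\frac{\kappa(V)}{T_k(\sqrt2)},\ \frac{\sqrt{L-1}}{2\,T_{k-1}(\sqrt2)}\biggr\}\norm{r^0}.
\]
\item[(c)] The constant in \eqref{eq:main} is best possible for every $k$. This remains true if $T$ is fixed and $K$ is restricted to the finite-difference Neumann Laplacians on $[0,1]$.
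\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $p$ from Theorem~\ref{thm:poly}. By Lemma~\ref{lem:eig}, $\Theta$ is normal and $Y^*Y$ is a multiple of the identity on each of its blocks. Hence $\norm{Yp(\Theta)v}\le\norm{Yv}/T_k(\sqrt2)$, and Lemma~\ref{lem:red} gives the claim.

(b) The first bound holds because the spectrum of $\cM$ lies on $\Gamma_{N,\beta}$. For the second, apply Theorem~\ref{thm:poly} in degree $k-1$ and use the polynomial $(1-z)p(z)\in\PP_k$. Lemmas~\ref{lem:red} and~\ref{lem:eig} give $\norm{(I-\cM)p(\cM)}\le\frac12\sqrt N\,\norm{p(\Theta)}$.

(c) For $j=0,\dots,k$, define $\xi_j\in[-1,1]$ by $\sqrt2\,\xi_j/(1+\xi_j^2)^{1/2}=\cos(j\pi/k)$. The points $\theta_j=1/(1-\iu\xi_j)$ lie on the semicircle that bounds the half-disk. Their Lagrange polynomials $\ell_j$ satisfy
\[
|\ell_j(0)|=(1+\xi_j^2)^{k/2}\prod_{i\ne j}|\xi_j-\xi_i|^{-1}.
\]
The polynomial $(1+\xi^2)^{k/2}T_k\bigl(\sqrt2\,\xi/(1+\xi^2)^{1/2}\bigr)$ has degree $k$ and leading coefficient $T_k(\sqrt2)$. Its value at $\xi_j$ is $(-1)^j(1+\xi_j^2)^{k/2}$. Writing its leading coefficient as a divided difference shows that $\sum_j|\ell_j(0)|=T_k(\sqrt2)$.

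The eigenvalues of the discrete Laplacian tend to $\pi^2i^2$, $i=0,1,\dots$, as $M\to\infty$. The numbers $\sqrt\gamma\,\pi^2i^2$ become dense in $[0,\infty)$ as $\gamma\to0$. Take $\gamma$ small, then $M$ large, then $L$ large. By \eqref{eq:limit}, $\Theta$ has eigenvalues $\tilde\theta_0,\dots,\tilde\theta_k$ arbitrarily close to $\theta_0,\dots,\theta_k$. Let $\tilde\ell_j$ be their Lagrange polynomials, and put $\Sigma=\sum_j|\tilde\ell_j(0)|$ and $\omega_j=|\tilde\ell_j(0)|/\Sigma$.

Since $I-\Theta$ is invertible, we can choose the data so that $\norm{p(\cM)r^0}^2=\sum_j\omega_j|p(\tilde\theta_j)|^2$ for all polynomials $p$. Then $\norm{r^0}=1$, and every $p\in\PP_k$ satisfies
\[
1=\Bigl|\sum_j\tilde\ell_j(0)p(\tilde\theta_j)\Bigr|\le\Sigma\sum_j\omega_j|p(\tilde\theta_j)|\le\Sigma\,\norm{p(\cM)r^0}.
\]
So $\norm{r^k}\ge1/\Sigma$, and $\Sigma$ is arbitrarily close to $T_k(\sqrt2)$.
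\end{proof}

\subsection{Interpreting the bound}\label{sec:interp}
Part (b) sharpens \eqref{eq:old} in its own setting: $\kappa_\rho\rho^{-k}$ is replaced by a number below $2(\sqrt2-1)^k$. Part (a) removes $\kappa(V)$ at the price of one extra application of the preconditioner. For instance, $T_{16}(\sqrt2)=665857$ and $T_{17}(\sqrt2)>10^6$. Thus $17$ iterations always reduce the initial residual by $10^{6}$, and $16$ do not.

\paragraph{Other values of $\alpha$.}
No admissible $\alpha$ has a better worst case. Consider right preconditioning with $|\alpha|=1$, and put $D=\diag(\alpha I,\bar\alpha I)$. Then $P(\alpha)=A-UDW^*$, and the role of $\Theta$ is played by $(I-DS)^{-1}$, where $S=W^*A^{-1}U=\Theta^{-1}-I$. In the limit $m\to\infty$ used in the proof of (c), the blocks of $S$ tend to
$\tan(\phi/2)\bigl[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr]$.
Such a block is unitarily similar to the corresponding block of $-DS$. The least-squares problem that defines $\norm{r^k}$ has full rank in the limit, so its value is continuous there. The lower bound $1/T_k(\sqrt2)$ therefore carries over.

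\paragraph{The initial guess.}
Some condition on $x^0$ is needed in (a).

\begin{proposition}\label{prop:stag}
Fix $T$, $\gamma$, $k$, and a self-adjoint positive semidefinite $K$ with at least $k$ distinct eigenvalues. Then $\sup_{x^0}\norm{r^k}/\norm{r^0}\to1$ as $L\to\infty$.
\end{proposition}
\begin{proof}
Let $\mathcal V$ be the range of $Y$. By Lemma~\ref{lem:eig}, $\cM$ is normal on $\mathcal V$ and $I-\cM$ has norm at most $1$ there. On each spatial mode, the two nonzero singular values of $I-\cM=YY'$ equal $\sqrt\eta$, and $\eta\to\infty$ as $L\to\infty$. Hence, on that mode, $I-\cM$ maps $\mathcal V^\perp$ onto $\mathcal V$ with a right inverse of norm at most $(\eta-1)^{-1/2}$.

Choose orthonormal eigenvectors $v_1,\dots,v_k\in\mathcal V$ of $\cM$ whose eigenvalues $\theta_j$ have distinct limits, which \eqref{eq:limit} allows. There is then a unit vector $r^0\perp\mathcal V$ with $(I-\cM)r^0=c_L\sum_jv_j$ and $c_L\to\infty$. Write the \textsc{gmres} polynomial as $1+q(0)+(z-1)q(z)$ with $\deg q<k$. Then
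\[
1\ge\norm{r^k}^2=|1+q(0)|^2+c_L^2\sum_j|q(\theta_j)|^2 .
\]
Thus all $q(\theta_j)\to0$. Interpolation gives $q(0)\to0$, and so $\norm{r^k}\to1$.
\end{proof}

\section{ParaDiag for non-self-adjoint problems}\label{sec:nsa}
We now assume only that the numerical range of $K$ lies in the closed sector
\[
S_\vartheta=\{\varrho\E^{\iu\omega}:\varrho\ge0,\ |\omega|\le\vartheta\},\qquad0\le\vartheta\le\pi/2 .
\]
The matrix $K$ need not be normal or diagonalizable. The case $\vartheta=\pi/2$ is the condition $K+K^*\succeq0$, and it includes pure advection with a skew-adjoint discretization.

\begin{theorem}\label{thm:nsa}
Consider \textsc{gmres}, preconditioned on the right by $P(-1)$ and started from $x^0=P(-1)^{-1}f$.
\begin{enumerate}
\item[(a)] If the numerical range of $K$ lies in $S_\vartheta$, then
\[
\norm{r^k}\le3\Bigl(1-\frac1{4\Xi}\Bigr)^k\norm{r^0},\qquad\Xi=2+\min\Bigl\{\frac{\sqrt\gamma}{T-\tau},\ \frac1{2\cos\vartheta}\Bigr\}.
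\]
\item[(b)] For $0<\vartheta\le\pi/2$ and every $k$, the supremum of $\norm{r^k}/\norm{r^0}$ over all such problems is at least $\E^{-\pi k\cot\vartheta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:nsa}.
\end{proof}

Convergence is thus mesh-independent for every dissipative equation, as the experiments of \cite{BSM} suggested. For $\vartheta<\pi/2$ it is also independent of $T$ and $\gamma$. By (a) and (b), the worst-case number of iterations for a fixed tolerance has exact order $1/\cos\vartheta$ as $\vartheta\to\pi/2$. In particular, no bound like \eqref{eq:main} holds uniformly over all dissipative problems.

\section{Conclusions}\label{sec:concl}
For self-adjoint dissipative tracking problems, we determined the worst-case \textsc{gmres} residual of skew-circulant ParaDiag at every iteration. It equals $1/T_k(\sqrt2)$ when the iteration starts from the preconditioned right-hand side. The convergence factor $1/2$ thereby improves to the optimal $\sqrt2-1$, and the eigenvector condition number disappears.

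For non-self-adjoint problems we proved mesh-independent convergence, with the correct order of dependence on the sector angle. The exact worst case for a given angle $0<\vartheta<\pi/2$ remains open. So does the analogue of Theorem~\ref{thm:poly} for other time discretizations, whose eigenvalues lie on different curves.

\appendix
\section{Proof of Theorem \ref{thm:poly}}\label{app:poly}
The case $k=0$ is trivial, so let $k\ge1$. We place the zeros of $p$ on the curve itself, spaced by spherical arclength like the zeros of an extremal polynomial for a circular arc.

\paragraph{Lifting to the sphere.}
Write the points of $\Gamma_{N,\beta}$ as $\theta=(1+w)/2$. Then $w=(X_1+\iu X_2)/(1+X_3)$ is the stereographic image of the unit vector
\begin{equation}\label{eq:X}
X=(\tanh m\cos\phi,\ \tanh m\sin\phi,\ \sech m).
\end{equation}
Let $O=(1,0,0)$ be the point with $\phi=0$, and let $\dist$ denote spherical distance. We attach three quantities to a point $X$ of the lifted curve:
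\begin{itemize}
\item its signed arclength $s$ from $O$;
\item its distance $d=\dist(O,X)\le\pi/2$, so that $\cos d=\tanh m\cos\phi$ and $d\le|s|$;
\item its latitude $\delta=\arcsin(\sech m)=\int_m^\infty\sech t\,dt$.
\end{itemize}
Stereographic projection satisfies $|w-w'|=\norm{X-X'}/\sqrt{(1+X_3)(1+X_3')}$, and $-O$ projects to $-1$. For two points of the curve this gives
\begin{equation}\label{eq:factor}
\Bigl|1-\frac\theta{\theta'}\Bigr|=\frac{|w-w'|}{|1+w'|}=\frac{\sin\bigl(\dist(X,X')/2\bigr)}{\cos(d'/2)\,\sqrt{1+\sech m}} .
\end{equation}
The two halves of the curve may be slightly longer than $\pi/2$, but the factor $\sqrt{1+\sech m}$ compensates for this. Lemmas~\ref{lem:length} and~\ref{lem:weight} make this precise. They provide numbers $0\le E\le2/15$ and $\epsilon,\kappa\ge0$ with the following properties, where $\Lambda=\pi/2+E$ and $\xi_0=\tan(\Lambda/2)=(1+\sin E)/\cos E$.
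\begin{enumerate}
\item[(i)] On the whole curve, $|s|\le\pi/2+\min\{E,\delta\}$. At its two endpoints, $E\le\delta$.
\item[(ii)] Every point satisfies either $\sech m\ge\epsilon$, or both $|s|\le d+E$ and $\sech m\ge\epsilon(1-\kappa\cos d)$.
\item[(iii)] We have $1+\epsilon-\kappa\epsilon\xi_0>0$ and
\begin{equation}\label{eq:R}
R:=\frac{\sqrt{1+\epsilon-\kappa\epsilon\xi_0}+\sqrt{(1+\epsilon)(1+\xi_0^2)}}{\xi_0}\ge1+\sqrt2 .
\end{equation}
\end{enumerate}
For $\beta\ge1/3$ these hold with $E=\epsilon=\kappa=0$, by Lemma~\ref{lem:length}(a).

\paragraph{Straightening the curve.}
Parametrize the curve by $s$, and extend the parametrization to $[-\Lambda,\Lambda]$ by keeping it constant beyond the endpoints. It is $1$-Lipschitz, so $\dist(X,X')\le|s-s'|$. By (i), $|s|\le\pi/2+\delta$ on the whole interval. The path through the north pole therefore gives
\[
\dist(X,X')\le\pi-\delta-\delta'\le2\pi-|s-s'| .
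\]
Together, these two bounds yield $\sin(\dist(X,X')/2)\le\sin(|s-s'|/2)$. We also have $\cos(d'/2)\ge\cos(s'/2)$.

Next, define
\[
g(s)=1+\epsilon-\kappa\epsilon\,\frac{\cos s+\sin E}{\cos E}.
\]
For $|s|\le\Lambda$ we have $0<g(0)\le g(s)\le g(\Lambda)=1+\epsilon$. If $|s|\le d+E$, then
\[
\cos s+\sin E\ge\cos d\cos E+(1-\sin d)\sin E\ge\cos d\cos E,
\]
so that $g(s)\le1+\epsilon(1-\kappa\cos d)$. By (ii), it follows that $g(s)\le1+\sech m$ on the whole curve.

Put $\xi=\tan(s/2)\in[-\xi_0,\xi_0]$. Then
\[
Q(\xi):=(1+\xi^2)\,g(s)=c_0+c_2\xi^2,\qquad c_0=g(0)=1+\epsilon-\kappa\epsilon\xi_0,\qquad c_2=g(\pi)\ge1 .
\]
For every point $\theta$ of the curve and every $s'\in[-\Lambda,\Lambda]$, equation \eqref{eq:factor} now gives
\begin{equation}\label{eq:compare}
\Bigl|1-\frac\theta{\theta(s')}\Bigr|\le\frac{\sin(|s-s'|/2)}{\cos(s'/2)\sqrt{g(s)}}=\frac{|\xi-\xi'|}{\sqrt{Q(\xi)}} .
\end{equation}

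\paragraph{Choosing the zeros.}
Let $h=\sqrt{Q(\xi_0)}/\xi_0$ and
\[
q(\xi)=Q(\xi)^{k/2}\,T_k\bigl(h\xi/\sqrt{Q(\xi)}\bigr).
\]
This is the classical extremal polynomial for a quadratic weight on an interval, or equivalently for a circular arc; see \cite{Akh}, and \cite{CERZ} for residual polynomials on arcs. We only need the following direct observations.

Since $T_k$ has the parity of $k$, the function $q$ is a polynomial. On $[-\xi_0,\xi_0]$ the argument of $T_k$ increases from $-1$ to $1$. So $q$ has $k$ zeros $\xi'_1,\dots,\xi'_k$ in this interval, and $|q|\le Q^{k/2}$ there. Since $h+\sqrt{h^2-c_2}=h+\sqrt{c_0}/\xi_0=R$, the leading coefficient of $q$ is
\[
c_2^{k/2}\,T_k\bigl(h/\sqrt{c_2}\bigr)=\tfrac12\bigl(R^k+(c_2/R)^k\bigr)\ge\tfrac12\bigl(R^k+R^{-k}\bigr)\ge T_k(\sqrt2),
\]
where the last step uses \eqref{eq:R}. Finally, put $s'_j=2\arctan\xi'_j$ and $p(\theta)=\prod_{j=1}^k\bigl(1-\theta/\theta(s'_j)\bigr)$. Then $p\in\PP_k$, and \eqref{eq:compare} shows that on $\Gamma_{N,\beta}$
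\[
|p(\theta)|\le\frac{\prod_j|\xi-\xi'_j|}{Q(\xi)^{k/2}}\le\frac1{T_k(\sqrt2)} .
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{thm:nsa}}\label{app:nsa}
By Lemma~\ref{lem:red}, $\norm{r^k}=\min_{p\in\PP_k}\norm{p(\Theta)v}$ and $\norm{r^0}=\norm v$.

\paragraph{Locating the numerical range.}
Take any $v=(v_1,v_2)$. Write
\[
x=P^{-1}Uv=(y_1,\dots,y_N,\lambda_1,\dots,\lambda_N),\qquad z=(I-\Theta)v=(y_N,\lambda_1),
\]
and define $(y_0,\lambda_{N+1})=\Theta v=v-z$. The identity $Ax=U\Theta v$ says that, for $l=1,\dots,N$,
\begin{equation}\label{eq:rec}
y_l-y_{l-1}+\tau Ky_l+\beta\lambda_l=0,\qquad\lambda_l-\lambda_{l+1}+\tau K^*\lambda_l-\beta y_l=0 .
\end{equation}
Testing these equations with $y_l$ and $\lambda_l$, and using $K+K^*\succeq0$, gives
\begin{equation}\label{eq:energy}
\norm{y_l}^2\le\norm{y_{l-1}}^2-2\beta\Re\langle y_l,\lambda_l\rangle,\qquad
\norm{\lambda_l}^2\le\norm{\lambda_{l+1}}^2+2\beta\Re\langle y_l,\lambda_l\rangle .
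\end{equation}
Summing over $l$ yields $\norm{v-\Theta v}\le\norm{\Theta v}$, that is,
\begin{equation}\label{eq:half}
\Re\langle\Theta v,v\rangle\ge\tfrac12\norm v^2 .
\end{equation}

\paragraph{Bounding the norm.}
Sum the first inequality in \eqref{eq:energy} over the indices above $l$ and the second over the indices below $l$. This gives $\norm z^2\le\norm{y_l}^2+\norm{\lambda_l}^2+\beta\norm x^2$. Averaging over $l$, we find
\begin{equation}\label{eq:avg}
\norm z^2\le\norm x^2/N+\beta\norm x^2 .
\end{equation}
Now test the two equations in \eqref{eq:rec} with $\lambda_l$ and $y_l$ instead. Subtracting cancels the terms with $K$ and leaves
\[
\beta\bigl(\norm{y_l}^2+\norm{\lambda_l}^2\bigr)=\langle y_{l-1},\lambda_l\rangle-\langle y_l,\lambda_{l+1}\rangle .
\]
The sum over $l$ telescopes, so
\begin{equation}\label{eq:symp}
\beta\norm x^2=\langle v_1,\lambda_1\rangle-\langle y_N,v_2\rangle\le\norm v\,\norm z .
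\end{equation}
With \eqref{eq:avg}, this shows that $\norm z\le(1+1/b)\norm v$.

For $\vartheta<\pi/2$ there is a second estimate of $\norm x$. The matrix $C(-1)$ is diagonalized by a unitary matrix whose entries have modulus $N^{-1/2}$. Its eigenvalues $d_j$ satisfy $\Re d_j\ge0$. They also satisfy $\sum_j|d_j|^{-2}=N^2/4$, because all entries of $C(-1)^{-1}$ are $\pm\frac12$. The distance from $-d_j$ to $S_\vartheta$ is at least $|d_j|\cos\vartheta$, so $\norm{(d_jI+\tau K)^{-1}}\le1/(|d_j|\cos\vartheta)$. Since $PP^*\succeq\diag(ZZ^*,Z^*Z)$, we obtain
\[
\norm x^2\le\norm{Z^{-1}(e_1\otimes v_1)}^2+\norm{Z^{-*}(e_N\otimes v_2)}^2\le\frac{N\norm v^2}{4\cos^2\vartheta}.
\]
By \eqref{eq:avg} and \eqref{eq:symp}, $\norm z^2\le\norm v^2/(4\cos^2\vartheta)+\norm v\norm z$. Hence $\norm z\le\bigl(1+1/(2\cos\vartheta)\bigr)\norm v$. The two estimates of $\norm z$ together give $\norm\Theta\le\Xi$.

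\paragraph{Proof of (a).}
We use the following result of Beckermann \cite{Beck}, which sharpens \cite{BGT}. Suppose the numerical range of $\Theta$ lies in $\{\zeta:\Re\zeta\ge c\cos\chi,\ |\zeta|\le c\}$ with $c>0$ and $0<\chi<\pi/2$. Then
\[
\min_{p\in\PP_k}\norm{p(\Theta)}\le(2+\rho)\rho^k,\qquad\rho=2\sin\frac\chi{4-2\chi/\pi}.
\]
By \eqref{eq:half}, we may take $c=\Xi$ and $\chi=\pi/2-t$ with $\sin t=1/(2\Xi)$. Concavity of the sine then gives
\[
\rho\le2\sin(\pi/6-t/3)\le1-t/\sqrt3\le1-1/(4\Xi).
\]

\paragraph{Proof of (b).}
The sectors are nested, so it suffices to treat $\vartheta<\pi/2$. Put $T=1$ and $\varrho=\E^{-\pi\cot\vartheta}$. Let $K$ be diagonal with entries $\pi\cot\vartheta+\iu\omega_j\in S_\vartheta$, where $|\omega_j|\le\pi$. As $\gamma\to\infty$ and then $L\to\infty$, equation \eqref{eq:rec} shows that
\[
\Theta\to\diag\bigl((I+\E^{-K})^{-1},\,(I+\E^{-K^*})^{-1}\bigr).
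\]
The eigenvalues $(1+\varrho\E^{-\iu\omega_j})^{-1}$ of the first block are arbitrary points of the circle with center $c=1/(1-\varrho^2)$ and radius $\varrho c$.

For $p\in\PP_k$, the polynomial $u^kp(c+\varrho c/u)$ has modulus $\varrho^k$ at $u=-\varrho$. Its squared modulus is subharmonic. The Poisson formula therefore provides a probability measure $\nu$ on our circle, independent of $p$ and with a positive density, such that $\int|p|^2\,d\nu\ge\varrho^{2k}$. By Carath\'eodory's theorem, we may replace $\nu$ by a finitely supported probability measure without changing $\int|p|^2\,d\nu$ for any $p$ of degree at most $k$. Its support then has more than $k$ points.

Choose the $\omega_j$ according to this support, and let the entries of $v_1$ be the square roots of the masses, with $v_2=0$. In the limit, $\min_{p\in\PP_k}\norm{p(\Theta)v}\ge\varrho^k\norm v$. This least-squares problem has full rank, so its value is continuous in $\Theta$. Near the limit $I-\Theta$ is invertible, so $v$ arises from actual problem data.\qed

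\section{Proofs of auxiliary lemmas}\label{app:aux}
We use the notation of Appendix~\ref{app:poly}. By symmetry, it suffices to consider $\phi\ge0$.

\begin{lemma}[Length of the lifted curve]\label{lem:length}
Let $N\ge4$.
\begin{enumerate}
\item[(a)] If $\beta\ge1/3$, then $s\le\pi/2$ on the whole curve.
\item[(b)] If $\beta<1/3$, there is an $E\ge0$ for which property (i) holds, $s\le d+E$ wherever $m\ge b$, and
\begin{equation}\label{eq:E}
E\le\frac2{15},\qquad E\le\frac{16}b\int_0^{\E^{-b/2}}\frac{t^2(1-t)^4}{1-t^8}\,dt .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Define $\phi_0<\phi_1$ by $\cot\phi_0=\beta$, and put $\psi=\phi_0-\phi$. By \eqref{eq:curve},
\begin{equation}\label{eq:psi}
\coth\mu=\cos\psi/\cos\phi_0 .
\end{equation}
On the \emph{first branch} $0\le\phi\le\phi_0$, the function $m$ thus decreases from $\infty$ to $m_0=N\arsinh\beta<b$. On the \emph{second branch} $\phi_0\le\phi\le\phi_1$, it increases to $2N\arsinh(\beta/2)<b$. By \eqref{eq:X}, the line element is $ds^2=\tanh^2m\,d\phi^2+\sech^2m\,dm^2$.

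\emph{The first branch.} Put
\[
n=\tfrac N2\sinh(2\mu)\coth m,\qquad x=\tan\psi/\cosh m .
\]
Differentiating \eqref{eq:psi} gives $dm/d\psi=nx\sinh m$. Let $\hat d$ be the distance from $X$ to the point $\hat O=(\sin\phi_0,-\cos\phi_0,0)$. Then $\cos\hat d=\tanh m\sin\psi$ and $\sin\hat d=\cos\psi\sqrt{1+x^2}$. Consequently,
\[
\frac{ds}{d\phi}=\tanh m\,\sqrt{1+n^2x^2},\qquad\frac{d\hat d}{d\phi}=\tanh m\,\frac{1+nx^2}{\sqrt{1+x^2}} .
\]
Using $(1+n^2x^2)(1+x^2)-(1+nx^2)^2=(n-1)^2x^2$, we obtain $d(s-\hat d)=G\sech m\,|dm|$, where
\[
G=\frac{(n-1)^2x}{n\sqrt{1+x^2}\,\Bigl(\sqrt{(1+n^2x^2)(1+x^2)}+1+nx^2\Bigr)}\ge0 .
\]
At $\phi=0$ we have $\hat d=\dist(O,\hat O)=\pi/2-\phi_0$. The triangle inequality gives $\hat d\le d+\pi/2-\phi_0$ in general, and $\hat d=\pi/2$ at $\phi=\phi_0$. Regarding $G$ as a function of $m$, we conclude that
\begin{equation}\label{eq:first}
s\le d+\int_m^\infty G\sech m\,dm\quad\text{on the first branch},\qquad
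s(\phi_0)=\phi_0+\int_{m_0}^\infty G\sech m\,dm .
\end{equation}

\emph{Bounds on $G$.} The large bracket in the denominator of $G$ is at least $(n+1)x+2\sqrt n\,x=(\sqrt n+1)^2x$. It is also at least $2$. Hence
\[
G\le(1-n^{-1/2})^2\qquad\text{and}\qquad G\le\tfrac12(1-1/n)^2\,nx .
\]
For fixed $m$, both $N\sinh(2m/N)$ and $N\sinh(m/N)$ decrease with $N$. Since $N\ge4$,
\[
1\le n\le2\sinh(m/2)\coth m=\frac{\cosh m}{\cosh(m/2)}\le\E^{m/2}.
\]
By \eqref{eq:psi}, $\tan^2\psi=(1+\beta^{-2})\tanh^2\mu-1\le\beta^{-2}\tanh^2\mu$. Therefore
\[
nx\le\frac{(N\sinh\mu)^2}{b\sinh m}\le\frac{16\sinh^2(m/4)}{b\sinh m}.
\]
The first bound on $G$ now gives $G\le1$ and
\begin{equation}\label{eq:univ}
\int_{m_0}^\infty G\sech m\,dm\le\int_0^\infty(1-\E^{-m/4})^2\,2\E^{-m}\,dm=\frac2{15}.
\end{equation}
With $t=\E^{-m/2}$, the second gives
\begin{equation}\label{eq:second}
G\sech m\,|dm|\le\frac{16}b\,\frac{t^2(1-t)^4}{1-t^8}\,|dt| .
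\end{equation}

\emph{The second branch.} Since $a\ge1$, equation \eqref{eq:param} gives $\sinh\mu\le(1+\cosh\mu)\cos\phi$. Differentiating \eqref{eq:curve}, we then find
\[
0\le\frac{d\mu}{d\phi}=\sinh\mu\,\frac{\sinh\mu-\cosh\mu\cos\phi}{\sin\phi}\le\sinh\mu\cot\phi .
\]
As $N\sinh\mu\le\sinh m$, it follows that $ds/d\phi\le1/\sin\phi$. So this branch has length at most
\[
\int_{\phi_0}^{\phi_1}\frac{d\phi}{\sin\phi}=\arsinh\beta-\arsinh\frac\beta2\le0.55\arctan\beta .
\]
To check the last inequality, put $u=\sqrt{1+\beta^2}$ and $v=\sqrt{u^2+3}$. The derivative of its left-hand side is $3/(uv(u+v))$. This is below $0.55/u^2$, because $v(u+v)=uv+u^2+3\ge(2+2\sqrt3)u$.

Since $\phi_0=\pi/2-\arctan\beta$, the two branches together give
\begin{equation}\label{eq:total}
s(\phi_1)\le\frac\pi2-0.45\arctan\beta+\int_{m_0}^\infty G\sech m\,dm .
\end{equation}

\emph{Conclusion.} Part (a) follows from \eqref{eq:univ} and \eqref{eq:total}, because $0.45\arctan(1/3)>0.144>2/15$.

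For (b), put $E=\int_b^\infty G\sech m\,dm$. Then \eqref{eq:E} follows from \eqref{eq:univ} and \eqref{eq:second}. For $\beta<1/3$,
\[
\int_{m_0}^bG\sech m\,dm\le\int_{m_0}^b\frac{dm}m=\log\frac\beta{\arsinh\beta}\le\frac{\beta^2}6\le0.45\arctan\beta,
\]
so \eqref{eq:total} gives $s\le\pi/2+E$ on the whole curve. Where $m\le b$, which includes the endpoints, $G\le1$ implies $E\le\delta$. Where $m\ge b$, we are on the first branch, and \eqref{eq:first} gives $s\le d+\min\{E,\delta\}$. This proves (b).
\end{proof}

\begin{lemma}[Choice of the weight]\label{lem:weight}
Let $N\ge4$ and $\beta<1/3$, and take $E$ from Lemma~\ref{lem:length}(b). Then there are $\epsilon,\kappa>0$ for which properties (ii) and (iii) hold.
\end{lemma}
\begin{proof}
By \eqref{eq:param}, $m\sin\phi\le N\sinh\mu\sin\phi\le b$. For $m\ge b$ we therefore have
\begin{equation}\label{eq:cosd}
\cos d\ge\tanh m\,\sqrt{1-b^2/m^2}.
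\end{equation}

\emph{Property (ii).} We claim that (ii) holds for each of the pairs
\begin{align}
\epsilon&=\sech\bar b,&\kappa&=\sqrt{1+\bar b/4}\qquad(\text{any }\bar b\ge b),\label{eq:pair1}\\
\epsilon&=\sech(5b/4),&\kappa&=5/3.\label{eq:pair2}
\end{align}
It then also holds for any smaller $\epsilon>0$ and any larger $\kappa$.

For \eqref{eq:pair1}, the points with $m\le\bar b$ satisfy $\sech m\ge\epsilon$. At the other points $s\le d+E$, and by \eqref{eq:cosd} it suffices to show that
\[
\cosh m-\cosh\bar b\le\kappa\sinh m\,\sqrt{1-\bar b^2/m^2}.
\]
Put $u=m-\bar b>0$. Integrating $\sinh t\le\E^{t-m}\sinh m$ over $[\bar b,m]$ bounds the left-hand side by $(1-\E^{-u})\sinh m$. The Cauchy--Schwarz inequality gives $(1-\E^{-u})^2\le u/2$. Hence
\[
\frac{(1-\E^{-u})^2}{1-\bar b^2/m^2}\le(1-\E^{-u})^2\Bigl(1+\frac{\bar b}{2u}\Bigr)\le1+\frac{\bar b}4=\kappa^2,
\]
as required.

For \eqref{eq:pair2}, the points with $m\le5b/4$ satisfy $\sech m\ge\epsilon$. At the other points $s\le d+E$, and \eqref{eq:cosd} gives $\kappa\cos d\ge\tanh m$. So $\epsilon(1-\kappa\cos d)\le1-\tanh m\le\sech m$.

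\emph{Property (iii) for $b\le2.4$.} We split this range into three intervals. On each, we use \eqref{eq:pair1} with $\bar b$ equal to the right endpoint, rounding $\epsilon$ down and $\kappa$ up. On the first interval we use $E\le2/15$. On the other two, we evaluate the second bound in \eqref{eq:E}, which decreases with $b$, at the left endpoint. With $y=\E^{-b/2}$, that bound is at most
\[
\frac{16}{b(1-y^8)}\Bigl(\frac{y^3}3-y^4+\frac{6y^5}5-\frac{2y^6}3+\frac{y^7}7\Bigr).
\]
This expression is below $0.0913$ at $b=4/3$ and below $0.0504$ at $b=1.8$. The quantity $R$ in \eqref{eq:R} decreases with $\xi_0$, and $\xi_0$ increases with $E$. We obtain the following bounds.
\begin{center}
\begin{tabular}{cccccc}
\toprule
range of $b$&$\epsilon$&$\kappa$&$E\le$&$\xi_0\le$&$R\ge$\\
\midrule
$(0,\,4/3]$&$0.49$&$1.16$&$2/15$&$1.144$&$2.422$\\
$[4/3,\,1.8]$&$0.32$&$1.21$&$0.092$&$1.097$&$2.417$\\
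$[1.8,\,2.4]$&$0.179$&$1.27$&$0.051$&$1.053$&$2.417$\\
\bottomrule
\end{tabular}
\end{center}
In each row, $1+\epsilon-\kappa\epsilon\xi_0>0.8$ and $R>2.4143>1+\sqrt2$.

\emph{Property (iii) for $b\ge2.4$.} Take $\kappa=5/3$. For $2.4\le b\le7$, let $\epsilon=\sech b$. This is allowed by \eqref{eq:pair1}, since $1+7/4<\kappa^2$. Using $t(1-t)^4\le4^4/5^5$ in \eqref{eq:E}, we get
\[
\frac E\epsilon\le\frac{0.32768}{b(1-\E^{-2b})}<0.14 .
\]
For $b>7$, use \eqref{eq:pair2}. Since $(1-t)^4\le1-t^8$ and $\epsilon\ge\E^{-5b/4}$,
\[
\frac E\epsilon\le\frac{16}{3b}\,\E^{-b/4}<0.14 .
\]
In both cases $\epsilon\le0.18$ and $E\le0.14\epsilon\le0.0252$. It follows that $\Delta:=\xi_0-1\le1.02E\le0.15\epsilon$ and $\kappa\xi_0-1\le0.712$. For $\epsilon\le0.18$, squaring verifies that
\[
\sqrt{1-0.712\epsilon}\ge1-0.37\epsilon,\qquad\sqrt{1+\epsilon}\ge1+0.47\epsilon,\qquad\sqrt{1+\xi_0^2}\ge\sqrt2+\Delta/\sqrt2 .
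\]
Therefore
\[
\xi_0R-(1+\sqrt2)\xi_0\ge(0.47\sqrt2-0.37)\,\epsilon-(1+1/\sqrt2)\,\Delta\ge0.29\epsilon-0.26\epsilon>0 .
\]
This proves (iii) in the remaining range.
\end{proof}

\end{document}
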